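\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\At{\mathscr{A}}
\newcommand\jx{\langle x\rangle}

\title{Dimension of attractors for reaction-diffusion systems on $\R^d$ without linear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the fractal dimension of attractors of reaction-diffusion systems on $\R^d$, $d\geq3$, in the borderline case where the state at infinity is neither exponentially stable nor exponentially unstable. The essential spectrum of the linearization then touches zero, and the classical dimension estimates do not apply. We prove that finite-dimensional chaos is impossible in this case: every compact invariant set with positive topological entropy has infinite fractal dimension. Such sets do occur. In contrast, gradient systems with short-range coefficients and nondegenerate equilibria have finite-dimensional attractors.\\

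\noindent\textbf{Keywords}: reaction-diffusion systems, unbounded domains, global attractors, fractal dimension, topological entropy.
\end{abstract}

\section{Introduction}\label{sec_intro}

This paper is devoted to the dimension of the global attractor of the Cauchy problem
\begin{equation}\label{Problem}
\begin{cases}
u_t=\Delta u-f(x,u)&\text{in }\R^d\times\R^+,\\
u(\cdot,0)=u_0\in X,
\end{cases}
\end{equation}
where $d\geq3$, the space $X=C_0(\R^d;\R^m)$ carries the supremum norm, and $f$ is subject to the following conditions, in which $\jx=(1+|x|^2)^{1/2}$.

\begin{assum}\label{assum}
The functions $f$, $\partial_uf$ and $\partial_u^2f$ are continuous, and bounded when $u$ is bounded. There are $\sigma\in(\frac12,d-2)$ and $C_0>0$ such that
\begin{equation}\label{f_cond}
f(x,u)\cdot u\geq-C_0\jx^{-2-\sigma}|u|,\qquad|\partial_uf(x,0)|\leq C_0\jx^{-\sigma}.
\end{equation}
\end{assum}

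The basic example is the case $\lambda=0$ of
\begin{equation}\label{model}
u_t=\Delta u-\lambda u-f_0(u)+A(x)u+g(x),
\end{equation}
with $f_0(u)=|u|^2u$ and continuous, compactly supported $A$ and $g$. If $A=0$, any $f_0\in C^2$ with $f_0(u)\cdot u\geq0$ and $f_0'(0)=0$ is allowed.

Babin and Vishik \cite{BV} constructed the attractor of \eqref{model} with $A=0$ and showed that its Hausdorff dimension is finite when $\lambda>0$ and $g$ decays. Their theory was extended in \cite{EZ}, and exponential attractors, which control the fractal dimension, were obtained in \cite{BN,EMZ}. Arrieta, Moya and Rodr\'iguez-Bernal \cite{AMR} replaced $\lambda$ by a sign-changing potential. Prizzi \cite{Pr} proved for scalar equations in dimension three that all compact invariant sets have finite Hausdorff dimension, with no dissipativity assumption. Each of these finiteness theorems requires the essential spectrum of the linearization to lie strictly to the left of the imaginary axis. At the other extreme, when the state at infinity is exponentially unstable, as for $\lambda<0$, the attractor is infinite-dimensional and is measured by its Kolmogorov entropy \cite{Z01}.

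Assumption \ref{assum} describes the threshold between these two regimes. To our knowledge, it has remained open whether the attractor is finite-dimensional there. We show in Section \ref{sec_attractor} that the attractor $\At$ exists and that its elements are bounded by
\[
\Psi(x)=\frac{C_0}{\sigma(d-2-\sigma)}\jx^{-\sigma}.
\]
It attracts all sets of uniformly decaying data, and it attracts all bounded sets if, as in the cubic example,
\begin{equation}\label{absorption}
f(x,u)\cdot u\geq c|u|^{q+1}-C_0\jx^{-2-\sigma}|u|\quad\text{for some }c>0,\ q>1.
\end{equation}
Write $S(t)$ for the solution semigroup and $d_B$ for the fractal dimension in $X$. Our main result says that the answer is negative as soon as the dynamics is chaotic.

\begin{thm}\label{thm_main}
\begin{itemize}
\item[(i)] Suppose Assumption \ref{assum} holds, and let $K\subset X$ be a compact invariant set. If $S(1)|_K$ has positive topological entropy, then $d_B(K)=\infty$.
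\item[(ii)] For every $d\geq3$ there is a smooth $f$ with $m=4$, satisfying Assumption \ref{assum} and \eqref{absorption}, for which $S(1)|_{\At}$ has positive topological entropy. In particular, $d_B(\At)=\infty$.
\end{itemize}
\end{thm}

No hyperbolicity or genericity is assumed in (i). The loss of the spectral gap does not by itself make the dimension infinite, as the second result shows.

\begin{thm}\label{thm_gradient}
Suppose Assumption \ref{assum} holds with $\sigma>\frac d2-1$, that $f=\nabla_uF$, and that for some $\delta>0$ and $a>1+\frac d2$
\begin{equation}\label{short_range}
\partial_uf(x,u)\geq-C\jx^{-2-\delta}I,\quad|\partial_uf(x,u)|\leq C\jx^{\sigma-a}\quad\text{for }|u|\leq\Psi(x).
\end{equation}
Suppose also that every equilibrium $e\in X$ is nondegenerate, that is, $\Delta w=\partial_uf(x,e)w$ has no nonzero solution in $X$. Then $d_B(\At)<\infty$.
\end{thm}

For the cubic example with symmetric $A$, condition \eqref{short_range} holds in every dimension $d\geq3$, with $\sigma$ close to $d-2$ and $a=3\sigma$. We do not treat Hausdorff dimension, and we make no claim about attractors of zero entropy outside the scope of Theorem \ref{thm_gradient}.

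The standard upper bounds for the dimension come from volume contraction or from a squeezing property; see the survey \cite{Z23}. Both need the derivative of $S(t)$ to be a strict contraction up to a compact operator. Here it is a compact perturbation of $e^{t\Delta}$, whose essential spectral radius is one. The standard source of infinite dimension is missing as well, since the continuous spectrum is not unstable. The mechanism behind Theorem \ref{thm_main} is that the far field forgets the past too slowly. In a finite-dimensional chaotic system, distinct orbits have to approach each other exponentially fast, and this cannot happen on $\At$.

The two halves of this statement are proved separately. In Section \ref{sec_decay} we show that the difference $w$ of two orbits on $\At$ cannot be exponentially small on too many time intervals. The relevant quantity is a discrete form of $\int^\infty t^{-2}\log(1/\|w(t)\|)\,dt$, as in Beurling's gap theorem \cite[Chapter VII]{Ko}. Each interval of smallness improves the exponential decay of $w$ in space, and too fast a decay forces $w$ to vanish. The proof uses Carleman estimates, with weights in the first step modelled on those of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}, and the half-relaxed limits of Barles and Perthame \cite{BP}. Lower bounds for solutions defined only forward in time, such as those of Kukavica and Xu \cite{KX}, necessarily allow exponential decay. Boundedness in the past is what excludes it here.

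Section \ref{sec_dimension} contains the other half, in an abstract setting. For smooth maps of manifolds, positive entropy produces exponentially converging orbits along stable manifolds, and the theory of Ledrappier and Young \cite{LY} relates their rates to the dimension. This is not available to us, because the multiplicative ergodic theorem gives no splitting below the exponent zero. We use that theorem only above zero, and we construct the required pairs of orbits by an entropy argument over many time scales.

Theorem \ref{thm_main} is proved in Section \ref{sec_infinite} and Theorem \ref{thm_gradient} in Section \ref{sec_finite}. In the latter proof, a polynomial rate in time is turned into a polynomial bound for covering numbers. This device was used by Tang, Yan, Xu and Zhong \cite{TYXZ} for a wave equation whose damping degenerates at one point.

Throughout, $\|\cdot\|$ is the norm of $X$, $\|\cdot\|_2$ is the norm of $L^2(\R^d\times\R)$, and $P=\partial_t-\Delta$. The operators $\nabla$ and $D^2$ act on the space variables. A complete trajectory is a solution defined for all $t\in\R$. The letter $C$ stands for positive constants whose value may change.

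\section{Well-posedness and global attractor}\label{sec_attractor}

A direct calculation gives
\begin{equation}\label{super}
-\Delta\jx^{-b}\geq b(d-2-b)\jx^{-2-b}\quad\text{for }0<b<d-2.
\end{equation}
We also recall that a solution of $Pw=-Vw$ with a bounded measurable matrix $V$ belongs to $W^{2,1}_{p,\mathrm{loc}}$ for all $p<\infty$ and satisfies
\begin{equation}\label{local}
|w(x,t)|+|\nabla w(x,t)|\leq C\|w\|_{L^2(B_1(x)\times(t-1,t))}.
\end{equation}

\begin{thm}\label{thm_attractor}
Under Assumption \ref{assum}, Problem \eqref{Problem} generates a continuous semigroup $S(t)$ on $X$. Let $\At$ be the set of values of the complete trajectories with $|u(x,t)|\leq\Psi(x)$. Then $\At$ is compact and invariant, and it attracts every bounded set whose elements vanish uniformly at infinity. In particular, it contains every compact invariant set. Under \eqref{absorption}, it attracts every bounded set.
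\end{thm}

\begin{proof}
Letting $u\to0$ in \eqref{f_cond} gives $|f(x,0)|\leq C_0\jx^{-2-\sigma}$. Hence $u\mapsto f(\cdot,u)$ maps $X$ into itself and is Lipschitz on bounded sets, so mild solutions exist locally and are unique. By Kato's inequality and \eqref{super},
\[
P|u|\leq C_0\jx^{-2-\sigma}\leq-\Delta\Psi .
\]
Thus $|u(t)|\leq\Psi+e^{t\Delta}|u_0|$, and solutions are global. The last term tends to zero in $X$, uniformly on bounded sets of uniformly vanishing data. Under \eqref{absorption} we may compare instead with $\Psi+y(t)$, where $y'=-cy^q$ and $y(0)=\|u_0\|$. This gives $|u(t)|\leq\Psi+Ct^{-1/(q-1)}$ for all data.

Let $u_k$ start in a set of either kind, and let $t_k\to\infty$. By interior parabolic estimates, a subsequence of $u_k(\cdot,t_k+\cdot)$ converges locally uniformly to a complete trajectory bounded by $\Psi$. The above bounds control the tails, so $u_k(t_k)$ converges in $X$. This proves the attraction. The same argument shows that $\At$ is compact, and invariance follows from the definition.
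\end{proof}

If $u$ and $v$ are complete trajectories in $\At$, then $w=u-v$ satisfies
\begin{equation}\label{difference}
Pw=-Vw,\qquad V=\int_0^1\partial_uf(x,v+\theta w)\,d\theta,\qquad|V|\leq C\jx^{-\sigma}.
\end{equation}
In particular, $\|w(t+s)\|\leq C\|w(t)\|$ for $0\leq s\leq1$.

\begin{lemma}\label{lem_derivative}
There is a norm continuous map $L:\At\to\mathcal L(X)$ such that $L(u_0)-e^{\Delta}$ is compact and
\[
\|S(1)v_0-S(1)u_0-L(u_0)(v_0-u_0)\|\leq C\|v_0-u_0\|^2\quad\text{for }u_0,v_0\in\At.
\]
\end{lemma}

\begin{proof}
Let $L(u_0)$ be the time-one map of $PU=-\partial_uf(x,u)U$, where $u(t)=S(t)u_0$. The estimate and the continuity follow from Gronwall's lemma and the bound on $\partial_u^2f$. Moreover,
\[
(L(u_0)-e^\Delta)U(0)=-\int_0^1e^{(1-s)\Delta}\partial_uf(\cdot,u(s))U(s)\,ds .
\]
For $\|U(0)\|\leq1$ the right side is bounded in $C^1$ and is $O(\jx^{-\sigma})$. Hence it ranges over a relatively compact subset of $X$.
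\end{proof}

\section{Lower bounds on the decay}\label{sec_decay}

Fix $\gamma\in(\frac12,1)$ and $C_*>0$. Let $\mathcal W$ be the class of solutions of $Pw=-Vw$ on $\R^d\times\R$ with $|w|\leq C_*$ and $|V|\leq C_*\jx^{-\gamma}$, where $V$ may depend on $w$. By \eqref{difference}, we can choose $\gamma$ and $C_*$ so that $\mathcal W$ contains all differences of complete trajectories in $\At$. The aim of this section is the following result.

\begin{prop}\label{prop_gap}
There are $G>0$ and $\Lambda>1$ with the following property. Let $n_j,r_j>0$, $1\leq j\leq J$, satisfy
\begin{equation}\label{windows}
n_j\geq\Lambda n_{j+1}\quad(j<J),\qquad\sum_{j=1}^J\frac{r_j}{n_j}\geq G.
\end{equation}
Let $N_k\to\infty$ and $w_k\in\mathcal W$, and suppose that for all $j$ and $k$
\begin{equation}\label{small}
\sup_x|w_k(x,t)|\leq Ce^{-r_jN_k}\quad\text{for }n_jN_k\leq t\leq2n_jN_k.
\end{equation}
Then $w_k(\cdot,0)\to0$ locally uniformly.
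\end{prop}

We begin with the Carleman inequality. For a smooth real function $\phi(x,t)$, put
\[
q[\phi]=|\nabla\phi|^2+\phi_t,\qquad\mathcal B[\phi]=\phi_{tt}+4\nabla\phi\cdot\nabla\phi_t+4D^2\phi(\nabla\phi,\nabla\phi).
\]

\begin{lemma}\label{lem_carleman}
Let $z\in W^{2,1}_2$ have compact support and let $v=e^\phi z$. Then
\begin{equation}\label{carleman1}
\|e^\phi Pz\|_2^2\geq\iint4D^2\phi(\nabla v,\nabla v)+(\mathcal B[\phi]-\Delta^2\phi)|v|^2 .
\end{equation}
If $D^2\phi\geq\mu I$ on the support of $z$ for a constant $\mu\in\R$, then also
\begin{equation}\label{carleman2}
\|e^\phi Pz\|_2^2\geq\iint\big(\mathcal B[\phi]+4\mu q[\phi]-4\mu^2-\Delta^2\phi\big)|v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may take $z$ smooth and argue componentwise. We have $e^\phi Pz=P_1v+P_2v$ with $P_1=-\Delta-q$ and $P_2=\partial_t+2\nabla\phi\cdot\nabla+\Delta\phi$. Integration by parts gives
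\begin{align*}
2(-\Delta v,P_2v)&=\iint4D^2\phi(\nabla v,\nabla v)-\Delta^2\phi\,|v|^2,\\
2(-qv,P_2v)&=\iint(q_t+2\nabla\phi\cdot\nabla q)|v|^2=\iint\mathcal B[\phi]|v|^2 .
\end{align*}
This proves \eqref{carleman1} with the additional term $\|P_1v\|_2^2$ on the right. For \eqref{carleman2}, use that term together with
\[
4\mu\|\nabla v\|_2^2=4\mu(P_1v,v)+4\mu\iint q|v|^2\geq-\|P_1v\|_2^2+\iint(4\mu q-4\mu^2)|v|^2.\qedhere
\]
\end{proof}

Given $w_k\in\mathcal W$ and $N_k\to\infty$, define the upper semicontinuous function
\[
\Theta(y,s)=\limsup_{k\to\infty,\ (y',s')\to(y,s)}\frac1{N_k}\log|w_k(N_ky',N_ks')|\in[-\infty,0].
\]
By compactness and \eqref{local}, for every compact set $\Sigma$ and continuous $\Phi$,
\begin{equation}\label{rate}
\limsup_{k\to\infty}\ \sup_{(y,s)\in\Sigma}\Big(\Phi(y,s)+\frac1{N_k}\log\big(|w_k|+|\nabla w_k|\big)(N_ky,N_ks)\Big)\leq\max_\Sigma(\Theta+\Phi).
\end{equation}
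For smooth $\Phi(y,s)$, let $Q[\Phi]=\mathcal B[\Phi]+4\lambda_{\min}(D^2\Phi)q[\Phi]$. We call an upper semicontinuous function $\Theta\leq0$ \emph{admissible} if, for smooth $\Phi$, the sum $\Theta+\Phi$ never has a finite local maximum at a point where $y\neq0$ and $Q[\Phi]>0$.

\begin{lemma}\label{lem_admissible}
The function $\Theta$ defined above is admissible.
\end{lemma}

\begin{proof}
Suppose there is such a maximum at a point $p$. Subtracting a constant and a quartic term from $\Phi$, we may assume that the maximum is strict and equal to zero. Choose $\mu_0$ slightly less than $\lambda_{\min}(D^2\Phi(p))$. On a small closed ball centred at $p$ and disjoint from $\{y=0\}$, we then have $D^2\Phi\geq\mu_0I$ and $\mathcal B[\Phi]+4\mu_0q[\Phi]\geq2c>0$. Let $\chi$ be a cutoff function supported in this ball and equal to one near $p$.

Write $N=N_k$ and $\chi_N=\chi(\cdot/N)$. Apply \eqref{carleman2} with $z=\chi_Nw_k$, $\phi=N\Phi(\cdot/N)$ and $\mu=\mu_0/N$. For large $k$ we obtain
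\[
\frac cN\|e^\phi z\|_2^2\leq\|e^\phi Pz\|_2^2\leq CN^{-2\gamma}\|e^\phi z\|_2^2+2\|e^\phi[P,\chi_N]w_k\|_2^2 .
\]
The first term on the right is absorbed because $2\gamma>1$. On the support of the derivatives of $\chi$ we have $\max(\Theta+\Phi)<0$, so the second term is exponentially small by \eqref{rate}. Thus $\|e^\phi z\|_2\leq e^{-\eta N}$ for some $\eta>0$ and all large $k$. The first derivatives of $\phi$ are bounded, so \eqref{local} yields $\Theta(p)+\Phi(p)\leq-\eta$, a contradiction.
\end{proof}

The next lemma shows how one interval of smallness improves the decay in space. Let $D(\kappa,n)=\{|y|\leq\kappa n,\ |s|\leq n\}$.

\begin{lemma}\label{lem_step}
There are $\theta>0$ and $\Lambda_0>1$ with the following property. Let $\Theta$ be admissible, $\kappa\geq0$ and $n,r>0$. Suppose that $\Theta\leq-\kappa|y|$ on $D(\kappa,\Lambda_0n)$ and that $\Theta\leq-r$ for $n<s<2n$. Then
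\[
\Theta\leq-\kappa'|y|\ \text{ on }D(\kappa',n/\Lambda_0),\qquad\text{where }\kappa'^2=\kappa^2+\theta r/n .
\]
\end{lemma}

\begin{proof}
For $\lambda>0$, the substitution $\Theta\mapsto(\lambda^2n)^{-1}\Theta(\lambda ny,ns)$ preserves admissibility, since on test functions it multiplies $Q$ by $n/\lambda^2$. It changes $(\kappa,n,r)$ into $(\kappa/\lambda,1,r/(\lambda^2n))$. Also, the conclusion for one value of $\kappa'$ implies it for all smaller values. If $\Phi$ depends only on $\rho=|y|$ and $s$, and $\Phi_\rho/\rho\geq\Phi_{\rho\rho}$, then
\begin{equation}\label{radial}
Q[\Phi]=\Phi_{ss}+4\Phi_\rho\Phi_{\rho s}+(8\Phi_\rho^2+4\Phi_s)\Phi_{\rho\rho}.
\end{equation}
Put $c_1=1/384$.

\textbf{Case 1: $c_1^2r/n\geq2\kappa^2$.} Normalize $n=r=1$. For $0<|y_0|\leq1$, consider
\[
\Phi=\frac{|y_0|^2-|y-y_0|^2}{8(\frac52-s)}\quad\text{on }\Big\{|y-y_0|\leq|y_0|,\ -\frac{11}2\leq s\leq\frac32\Big\}.
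\]
A computation gives $Q[\Phi]=\frac18|y_0|^2(\frac52-s)^{-3}>0$, and $y\neq0$ in the interior of this cylinder. Hence the maximum of $\Theta+\Phi$ is attained on the boundary. The sum is nonpositive on the side and on the top, and at most $|y_0|^2/64$ on the bottom. Since $\Phi(y_0,s)\geq|y_0|^2/32$ for $|s|\leq\frac32$, we conclude that
\begin{equation}\label{gauss}
\Theta(y,s)\leq-|y|^2/64\quad\text{for }|y|\leq1,\ |s|\leq\tfrac32 .
\end{equation}
On the cylinder in \eqref{gauss}, now take $\Phi=\rho^2/128+c_1(s+\frac32)\rho$. By \eqref{radial}, $Q[\Phi]>0$ for $\rho>0$. We have $\Theta+\Phi\leq0$ on $\rho=0$, on $\rho=1$ and $s=-\frac32$ by \eqref{gauss}, and on $s=\frac32$ by hypothesis. Therefore $\Theta\leq-\Phi\leq-c_1|y|$ for $|y|\leq1$ and $|s|\leq\frac12$. As $c_1^2\geq\kappa^2+c_1^2/2$, the claim holds if $\theta\leq c_1^2/2$ and $\Lambda_0\geq2$.

\textbf{Case 2: $c_1^2r/n<2\kappa^2$.} Normalize $n=\kappa=1$. The operator $\mathcal L=\partial_s^2+4\partial_s\partial_\rho+8\partial_\rho^2$ is eight times the Laplacian in the variables $(\rho,4s-\rho)$. Fix a nonzero $g\in C_c^\infty((1,2))$ with $0\leq g\leq1$, and let
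\[
\psi_0(\rho,s)=\frac1\pi\int_\R\frac{\rho\,g(p/4)}{\rho^2+(4s-\rho-p)^2}\,dp .
\]
This function is smooth up to $\rho=0$, with $\mathcal L\psi_0=0$ and $\psi_0(0,s)=g(s)$. The quotient $\psi_0/\rho$ tends to a number $3b>0$ at the origin and to zero at infinity. Choose $R\geq2$ so that $\psi_0\leq b\rho/2$ when $\max(\rho,|s|)=R$, and set
\[
\psi=\psi_0-b\rho+\frac{b\rho^2}{2R}\quad\text{on }[0,R]\times[-R,R].
\]
Then $\mathcal L\psi=8b/R$. Moreover, $\psi\leq0$ when $\max(\rho,|s|)=R$, and $\psi\geq b\rho$ near the origin.

Let $\Phi=\rho+c\psi$. There is $c_0\in(0,1)$ such that, for $0<c\leq c_0$, formula \eqref{radial} applies and gives $Q[\Phi]=c\mathcal L\psi+O(c^2)>0$. Take $c=c_0c_1^2r/2$, so that $c\leq\min(c_0,r)$. If $\Lambda_0\geq R$, the hypotheses give $\Theta+\Phi\leq0$ when $\max(\rho,|s|)=R$ and when $\rho=0$. Hence $\Theta\leq-(1+bc)|y|$ on a neighbourhood of the origin that is independent of $c$. Since $(1+bc)^2\geq1+bc_0c_1^2r$, the claim holds for $\theta\leq bc_0c_1^2$ and large $\Lambda_0$.
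\end{proof}

So far we have worked where the potential is negligible. One more estimate is needed to cross the region where it is not.

\begin{lemma}\label{lem_core}
There is $\kappa_*>0$, depending only on $d$, $\gamma$ and $C_*$, such that if $\Theta\leq-\kappa_*|y|$ near $(0,0)$, then $w_k\to0$ locally uniformly.
\end{lemma}

\begin{proof}
Let $\omega=\jx^{-2\gamma}$ and $\varphi(x)=\int_0^{|x|}\int_0^\rho(1+p^2)^{-\gamma}\,dp\,d\rho$. This is a smooth function with
\[
D^2\varphi\geq\omega I,\qquad\tfrac12\min(|x|,1)\leq|\nabla\varphi|\leq C_1,\qquad|\Delta^2\varphi|\leq C\omega .
\]
Put $\phi=\tau\varphi+(|x|^2-t^2)/N$ and $\varpi=\tau\omega+2/N$. Then $D^2\phi\geq\varpi I$ and $|\nabla\phi|\geq\tau|\nabla\varphi|$, so \eqref{carleman1} gives
\[
\|e^\phi Pz\|_2^2\geq4\iint\varpi\big(|\nabla v|^2+\tau^2|\nabla\varphi|^2|v|^2\big)-C\iint\varpi|v|^2,
\]
with $C$ independent of $\tau$ and $N$. By the compactness of $H^1(B_1)\subset L^2(B_1)$, for every $\epsilon>0$ we have
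\[
\int_{B_1}|v|^2\leq\epsilon\int_{B_1}|\nabla v|^2+C_\epsilon\int_{B_1}|x|^2|v|^2 .
\]
On $B_1$ the weight $\varpi$ varies by a factor of at most two, and outside $B_1$ we have $|\nabla\varphi|\geq\frac12$. We can therefore fix $\tau\geq2C_*^2+1$, independent of $N$, such that $\|e^\phi Pz\|_2^2\geq\tau\iint\omega|v|^2$.

Set $\kappa_*=C_1\tau+1$ and $\Phi=C_1\tau|y|+|y|^2-s^2$. Then $\phi\leq N\Phi(\cdot/N)$, and $\Theta+\Phi<0$ in a punctured neighbourhood of $(0,0)$. Let $\chi$ be a cutoff function supported in that neighbourhood and equal to one near $(0,0)$. Take $N=N_k$ and $z=\chi_Nw_k$. Since $|V|^2\leq C_*^2\omega$, we obtain from \eqref{rate}
\[
\iint\omega e^{2\phi}|z|^2\leq2\|e^\phi[P,\chi_N]w_k\|_2^2\longrightarrow0 .
\]
Thus $w_k\to0$ in $L^2_{\mathrm{loc}}$, and \eqref{local} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_gap}]
Take $\Lambda=\Lambda_0^2$ and $G=\kappa_*^2/\theta$. By \eqref{small}, $\Theta\leq-r_j$ for $n_j<s<2n_j$. Starting from $\kappa=0$, apply Lemma \ref{lem_step} for $j=1,\dots,J$ in turn. This is allowed because $\Lambda_0n_{j+1}\leq n_j/\Lambda_0$. In the end $\Theta\leq-\kappa|y|$ near the origin, with $\kappa^2=\theta\sum_jr_j/n_j\geq\kappa_*^2$. Now apply Lemma \ref{lem_core}.
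\end{proof}

\begin{coro}\label{cor_injective}
Let $u$ and $v$ be complete trajectories in $\At$. If $\|u(t)-v(t)\|\leq Ce^{-\mu t}$ for $t\geq0$ and some $\mu>0$, then $u\equiv v$. In particular, each $S(t)$ is a homeomorphism of $\At$.
\end{coro}

\begin{proof}
Apply Proposition \ref{prop_gap} with every $w_k$ equal to a fixed time translate of $u-v$, and with $n_j=\Lambda^{-j}$, $r_j=\mu n_j$ and $J\geq G/\mu$.
\end{proof}

\section{Dimension estimates}\label{sec_dimension}

Recall that $d_B(K)=\limsup_{\epsilon\to0}\log\mathcal N(K,\epsilon)/\log(1/\epsilon)$, where $\mathcal N(K,\epsilon)$ is the least number of sets of diameter at most $\epsilon$ that cover $K$.

In this section $X$ is any separable Banach space, $K\subset X$ is compact, and $T:K\to K$ is a homeomorphism. We assume that there is a continuous map $L:K\to\mathcal L(X)$ such that each $L(x)$ is the sum of a compact operator and an operator of norm at most one, and
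\begin{equation}\label{C11}
\|Ty-Tx-L(x)(y-x)\|\leq C\|y-x\|^2\quad\text{for }x,y\in K.
\end{equation}
In particular, $T$ is Lipschitz.

\begin{thm}\label{thm_abstract}
Suppose that $d_B(K)<\infty$ and that $T$ has positive topological entropy. Let $G>0$ and $\Lambda>1$. Then there are $\delta>0$, positive integers $n_j$ and numbers $r_j>0$ satisfying \eqref{windows} such that, for infinitely many integers $N$, there exist $x_N,y_N\in K$ with
\[
\|x_N-y_N\|\geq\delta,\qquad\|T^ix_N-T^iy_N\|\leq e^{-r_jN}\quad\text{for }n_jN\leq i\leq2n_jN,\ 1\leq j\leq J.
\]
\end{thm}

We need the multiplicative ergodic theorem in the following form. We write $L^n(x)=L(T^{n-1}x)\cdots L(x)$.

\begin{prop}[\cite{LL}, {\cite[Theorem 2.10]{GQ}}]\label{prop_met}
Let $\nu$ be an ergodic measure of $T$ and let $\epsilon>0$. There are $0<\alpha<\beta<\epsilon$ and, on an invariant set of full measure, measurable projections $\Pi(x)$ of finite rank and a measurable function $l\geq1$ with the following properties. We have $L(x)\Pi(x)=\Pi(Tx)L(x)$, the operator $L(x)$ is invertible between the ranges of these projections, and for $n\geq0$
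\[
\|L^n(x)(I-\Pi(x))\|\leq l(x)e^{\alpha n},\qquad\|L^{-n}(x)\Pi(x)\|\leq l(x)e^{-\beta n},\qquad l(Tx)\leq e\,l(x).
\]
\end{prop}

Indeed, the index of compactness of the cocycle is nonpositive, so only finitely many Lyapunov exponents exceed $\epsilon/2$. One chooses an interval $[\alpha,\beta]\subset(\epsilon/2,\epsilon)$ free of exponents and projects onto the Oseledets spaces with exponents above $\beta$, taking $\Pi=0$ if there are none. As usual, the best constant $l'\geq1$ in the first two inequalities is tempered, and one takes $l=\sup_ie^{-|i|}l'\circ T^i$.

The next lemma says that orbits with the same symbolic future separate slowly. The partition is the one introduced by Ma\~n\'e \cite{Ma}.

\begin{lemma}\label{lem_partition}
Let $d_B(K)<\infty$, and let $\nu$, $\epsilon$ and $l$ be as above. There are a set $\Gamma$ of positive measure and a countable partition $\xi$ of finite entropy such that the following holds for almost every $x\in\Gamma$. If $y\in K$ and $T^ix$, $T^iy$ lie in the same atom of $\xi$ for all $i\geq0$, then
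\[
\|T^nx-T^ny\|\leq2l(T^bx)e^{\epsilon(n-b)}\|T^bx-T^by\|\quad\text{for }n\geq b\geq0.
\]
\end{lemma}

\begin{proof}
Fix $D>d_B(K)$ and $A\geq1$ with $e^{A-1}\geq\operatorname{Lip}T$. Choose $l_0$ so that $\Gamma=\{l\leq l_0\}$ has positive measure, and let $\Gamma_n\subset\Gamma$ be the set of points with first return time $n$. For small $\vartheta>0$, split $\Gamma_n$ into at most $C_\vartheta e^{DAn}$ Borel sets of diameter at most $\vartheta e^{-An}$. These sets and the complement of their union form $\xi$. By Kac's formula $\sum n\nu(\Gamma_n)=1$, so $H(\xi)<\infty$.

Put $w_i=T^iy-T^ix$, $l_i=l(T^ix)$ and $q_i=w_{i+1}-L(T^ix)w_i$. If $T^ix\in\Gamma_n$ and $0\leq k<n$, then $\|w_{i+k}\|\leq\vartheta e^{-n}$ and $l_{i+k+1}\leq l_0e^n$. By \eqref{C11} it follows that
\[
l_{i+1}\|q_i\|\leq Cl_0\vartheta\|w_i\|\quad\text{for all }i\geq0.
\]
We apply the variation of constants formula forward in the kernel of $\Pi$ and backward in its range. Since $w_i$ is bounded, the boundary term in the backward formula tends to zero along the return times to $\Gamma$. Hence
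\[
\|w_n\|\leq l_be^{\alpha(n-b)}\|w_b\|+Cl_0\vartheta\Big(\sum_{b\leq i<n}e^{\alpha(n-i-1)}\|w_i\|+\sum_{i\geq n}e^{-\beta(i+1-n)}\|w_i\|\Big).
\]
The finite number $W=\sup_{n\geq b}e^{-(\alpha+\beta)(n-b)/2}\|w_n\|$ thus satisfies $W\leq l_b\|w_b\|+C_{\alpha,\beta}l_0\vartheta W$. It remains to choose $\vartheta$ with $C_{\alpha,\beta}l_0\vartheta\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_abstract}]
The idea is to force two orbits to be close at several later times while retaining some uncertainty about their present position. By choosing among many possible delays, we make each constraint cost much less entropy than it contributes to the sum in \eqref{windows}.

\textbf{Step 1. Parameters.} By the variational principle, there are an ergodic measure $\nu$ and a finite partition $\zeta$ with $h=h_\nu(T,\zeta)>0$. Fix $D>d_B(K)$. For large $R$, let $\mathcal P_R$ be a partition of $K$ into at most $e^{DR}$ Borel sets of diameter at most $e^{-R}$. Choose an integer
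\[
M\geq2(D+1)(4G+1)/h,\qquad\text{and put}\qquad\epsilon=2^{-M-4},\quad J_0=\lceil2^{M+2}G\rceil .
\]
Let $\xi$ be the common refinement of $\zeta$ and the partition from Lemma \ref{lem_partition}. Finally, choose an integer $q>2^{M+1}\Lambda$ with $2^{M+1}H(\xi)/q\leq2^{-M}/M$. None of these choices depends on $N$.

Regard the atom $\xi_i$ of $\xi$ containing $T^ix$ as a random variable on $(K,\nu)$. For a random variable $Y$, set
\[
E_i(Y)=H(\xi_i\mid\xi_{i+1},\xi_{i+2},\dots,Y)\in[0,H(\xi)].
\]
If $Y$ is constant, then $E_i(Y)=h_\nu(T,\xi)\geq h$ for all $i$. If $Z$ takes finitely many values, the symmetry of conditional mutual information gives
\[
0\leq E_i(Y)-E_i(Y,Z)=H(Z\mid\xi_{>i},Y)-H(Z\mid\xi_{\geq i},Y).
\]
The right side telescopes, and therefore
\begin{equation}\label{telescope}
\sum_{i\in\mathbb Z}\big(E_i(Y)-E_i(Y,Z)\big)\leq H(Z).
\end{equation}

\textbf{Step 2. One constraint.} Let $R$ be a large integer. Let $I$ be an interval of at least $qR$ integers on which $E_i(Y)$ has mean $\bar E$. For $1\leq k\leq M$ put
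\[
Z_b=\mathcal P_R(T^bx),\qquad I_{b,k}=[b-2^{k+1}R,\,b-2^kR)\cap\mathbb Z.
\]
We claim that for some $b$ and $k$ we have $I_{b,k}\subset I$ and
\begin{equation}\label{one_step}
\frac1{|I_{b,k}|}\sum_{i\in I_{b,k}}E_i(Y,Z_b)\geq\bar E-\frac{D+1}M\,2^{-k}.
\end{equation}

Let $b$ range over the points of $I$ with $b-2^{M+1}R\in I$. For fixed $b$ the intervals $I_{b,k}$ are disjoint. By \eqref{telescope}, the losses $\sum_{i\in I_{b,k}}(E_i(Y)-E_i(Y,Z_b))$ have sum over $k$ at most $DR$. So there is a $k$ for which the loss, averaged over $b$, is at most $DR/M$. This amounts to $D2^{-k}/M$ per point of $I_{b,k}$.

Next, for each fixed $p\in(2^kR,2^{k+1}R]$, the point $b-p$ runs through all but $2^{M+1}R$ points of $I$. Hence the mean of $E_i(Y)$ over $I_{b,k}$, averaged over $b$, is at least $\bar E-2^{M+1}H(\xi)/q\geq\bar E-2^{-k}/M$. Thus \eqref{one_step} holds on average, and so for some $b$.

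\textbf{Step 3. Iteration.} For large $N$ put $R_j=q^{J_0-j}N$. Start with an interval $I_0$ of $R_0$ integers and a constant $Y_0$. At stage $j$, apply Step 2 to $I_{j-1}$, $Y_{j-1}$ and $R=R_j$. This gives $b_j$, $k_j$, an interval $I_j\subset I_{j-1}$ of length $2^{k_j}R_j$, and $Y_j=(Y_{j-1},\mathcal P_{R_j}(T^{b_j}x))$.

Stop at the first $J$ with $\sum_{j\leq J}2^{-k_j}\geq4G$. Then $J\leq J_0$, and the sum is at most $4G+1$. By \eqref{one_step} and the choice of $M$, there is $i_*\in I_J$ with $E_{i_*}(Y_J)\geq h/2$. Define
\[
n_j=2^{k_j+1}q^{J_0-j},\qquad r_j=\tfrac12q^{J_0-j}.
\]
Then $n_j/n_{j+1}\geq2^{-M}q\geq\Lambda$ and $r_j/n_j=2^{-k_j-2}$, so \eqref{windows} holds. Since $i_*\in I_j$, we also have
\begin{equation}\label{position}
N<b_j-i_*\leq n_jN .
\end{equation}

\textbf{Step 4. The pair of orbits.} Let $\mathcal F$ be the $\sigma$-algebra generated by $\xi_{>i_*}$ and $Y_J$. Choose $x$ and $y$ at random, each with law $\nu$ and conditionally independent given $\mathcal F$. Almost surely they have the same symbols $\xi_i$ for $i>i_*$, and $\|T^{b_j}x-T^{b_j}y\|\leq e^{-R_j}$ for all $j$.

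Fix a finite partition $\xi'$ coarser than $\xi$ with $H(\xi\mid\xi')\leq h/4$. Then $H(\xi'_{i_*}\mid\mathcal F)\geq h/4$. The entropy of a probability vector $(p_a)$ of fixed length is at most $C(1-\sum p_a^2)^{1/2}$. By Jensen's inequality, $T^{i_*}x$ and $T^{i_*}y$ therefore lie in different atoms of $\xi'$ with probability at least some $p_0>0$ independent of $N$. Choose compact subsets of the atoms of $\xi'$ with total measure at least $1-p_0/4$, and let $\delta$ be the least distance between them. Then $\|T^{i_*}x-T^{i_*}y\|\geq\delta$ with probability at least $p_0/2$.

By ergodicity and the invariance of $\nu$, the following event has probability tending to one as $N\to\infty$: the point $T^ix$ lies in $\Gamma$ for some $i\in(i_*,i_*+N]$, and $2l(T^{b_j}x)\leq e^{N/4}$ for all $j\leq J$. For large $N$ we may thus pick a pair in both events to which Lemma \ref{lem_partition} applies. If $n_jN\leq i\leq2n_jN$, then $0\leq i_*+i-b_j\leq2^{M+2}R_j$ by \eqref{position}. Hence
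\[
\|T^{i_*+i}x-T^{i_*+i}y\|\leq e^{N/4}e^{R_j/4}e^{-R_j}\leq e^{-r_jN}.
\]
Set $x_N=T^{i_*}x$ and $y_N=T^{i_*}y$. There are only finitely many possible lists $(k_1,\dots,k_J)$, so one of them occurs for infinitely many $N$.
\end{proof}

\section{Infinite dimensionality}\label{sec_infinite}

We now return to Problem \eqref{Problem}.

\begin{proof}[Proof of Theorem \ref{thm_main} (i)]
We have $K\subset\At$ by Theorem \ref{thm_attractor}. By Corollary \ref{cor_injective} and Lemma \ref{lem_derivative}, the map $T=S(1)|_K$ satisfies the hypotheses of Section \ref{sec_dimension}. Suppose that $d_B(K)<\infty$, and apply Theorem \ref{thm_abstract} with $G$ and $\Lambda$ from Proposition \ref{prop_gap}. Let $w_N\in\mathcal W$ be the difference of the complete trajectories through $x_N$ and $y_N$. Since $\|w_N(t)\|\leq C\|w_N(\lfloor t\rfloor)\|$, condition \eqref{small} holds. Hence $w_N(\cdot,0)\to0$ locally uniformly. As $|w_N|\leq2\Psi$, the convergence takes place in $X$. This contradicts $\|w_N(0)\|\geq\delta$.
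\end{proof}

\begin{remark}
By \eqref{difference}, $S(1)|_K$ is Lipschitz from the $L^p$ norm to the norm of $X$. Since $S(1)K=K$, the dimension is also infinite in every space $L^p$ that contains $K$. Moreover, a system with positive entropy on $\At$ has no exponential attractor of finite fractal dimension and no Lipschitz inertial manifold, since either would contain $\At$.
\end{remark}

To construct the example, we let two components act as a clock. A weighted mean of the other two will follow a H\'enon map. The last step is the usual argument for topological horseshoes \cite{KY}.

\begin{proof}[Proof of Theorem \ref{thm_main} (ii)]
\textbf{Step 1. The system.} Let
\[
\mathcal H(Y_1,Y_2)=(8Y_1^2-4+Y_2/4,\,-Y_1),\qquad\mathcal R=[-1,1]\times[-2,2].
\]
The map $\mathcal H$ is the composition of the contraction $Y_2\mapsto Y_2/4$, the shear $Y_2\mapsto Y_2+8Y_1^2-4$ and a rotation. Each of these is the time-one map of a flow. Running the three flows in succession and cutting off far away, we find $g\in C_c^\infty(\mathbb C\times\R^2;\R^2)$ such that the period map of $\dot Y=g(e^{2\pi is},Y)$ equals $\mathcal H$ on $\mathcal R$. Fix $R\geq3$ with $g(\cdot,Y)=0$ for $|Y|\geq R$.

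Let $\psi=\pi^{-d/4}e^{-|x|^2/2}$ and $d\mu=\psi^2dx$, and choose $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq2$ and $\int\chi\,d\mu=1$. Let $1/\epsilon$ be a large integer, let $\eta>0$ be small, and put $\psi_\eta=\psi+\eta$. Take $\alpha\in\mathbb C$ with $\alpha^2=2\pi i\epsilon$ and $\operatorname{Re}\alpha>0$, and set
\[
\zeta=\jx^{-(d-1)/2}e^{-\alpha\jx},\qquad W=\frac{\Delta\zeta}\zeta-\alpha^2-|\zeta|^2 .
\]
Differentiation shows that $W=O(\jx^{-2})$. For $u=(z,v)\in\mathbb C\times\R^2$, consider
\begin{equation}\label{example}
\begin{cases}
z_t=\Delta z-Wz-|z|^2z,\\
v_t=\Delta v-\dfrac{\Delta\psi}{\psi_\eta}v-\eta|v|^2v+\epsilon\chi\psi_\eta\,g(z/\zeta,v/\psi_\eta).
\end{cases}
\end{equation}
By Young's inequality, $f(x,u)\cdot u\geq c|u|^4-C\jx^{-3}|u|$. Thus Assumption \ref{assum} and \eqref{absorption} hold with $\sigma=\frac34$.

\textbf{Step 2. The period map.} The first equation has the solution $z=e^{2\pi i\epsilon t}\zeta$. For this $z$, the function $y=v/\psi_\eta$ satisfies
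\begin{equation}\label{y_eq}
y_t=\Delta y+\frac{2\nabla\psi}{\psi_\eta}\cdot\nabla y-\eta\psi_\eta^2|y|^2y+\epsilon\chi g(e^{2\pi i\epsilon t},y).
\end{equation}
By the maximum principle, the condition $|y|\leq R$ is preserved. Put $\bar y=\int y\,d\mu$. We claim that $\epsilon$ and $\eta$ can be chosen so that
\begin{equation}\label{pseudo}
|\bar y(1/\epsilon)-\mathcal H(\bar y(0))|\leq\tfrac14\quad\text{whenever }|y(0)|\leq R\text{ and }\bar y(0)\in\mathcal R.
\end{equation}

First consider a solution of \eqref{y_eq} with $\eta=0$ and $|y|\leq R$, whose initial value is attained weakly. The linear part is now $\Delta-2x\cdot\nabla$, which is self-adjoint in $L^2(\mu)$ with spectral gap $2$. Hence $\|y-\bar y\|_{L^2(\mu)}\leq Ce^{-2t}+C\epsilon$, and
\[
\bar y'=\epsilon\int\chi g(e^{2\pi i\epsilon t},y)\,d\mu=\epsilon g(e^{2\pi i\epsilon t},\bar y)+O(\epsilon e^{-2t}+\epsilon^2).
\]
By Gronwall's lemma, the left side of \eqref{pseudo} is at most $C\epsilon$. Fix $\epsilon$ so that $C\epsilon\leq\frac18$.

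Suppose that \eqref{pseudo} fails along a sequence $\eta\to0$. After passing to a subsequence, the data converge weak-$*$ in $L^\infty$. By interior estimates the solutions converge locally uniformly for $t>0$. The weak form of \eqref{y_eq} shows that the limit solves the equation with $\eta=0$ and attains the limiting data weakly. The means at times $0$ and $1/\epsilon$ converge, which contradicts the bound $\frac18$. This proves the claim.

\textbf{Step 3. The horseshoe.} Let $\mathcal D$ be the set of states $(\zeta,v)\in X$ with $|y|\leq R$ and $\bar y\in\mathcal R$. Put $\mathcal D_\pm=\mathcal D\cap\{\pm\bar y_1\geq\frac12\}$. These are closed sets at positive distance from each other. Call a path in $\mathcal D$ a crossing if it joins $\bar y_1=-1$ to $\bar y_1=1$. An example is the path $y=(s\chi,0)$, $|s|\leq1$.

Every crossing contains, in each of $\mathcal D_\pm$, a subpath from $|\bar y_1|=\frac12$ to $|\bar y_1|=1$. By \eqref{pseudo}, the image of this subpath under $S(1/\epsilon)$ runs from $\bar y_1<-1$ to $\bar y_1>1$ within $|\bar y_2|\leq\frac54$. It therefore contains a crossing. By induction, every finite word in the symbols $\pm$ is the itinerary under $S(1/\epsilon)$ of a point of the initial path. This path is attracted by $\At$. Placing longer and longer prefixes before a given word and passing to the limit, we see that the word is also the itinerary of a point of $\At$. Hence $S(1/\epsilon)|_{\At}$ has entropy at least $\log2$, and $S(1)|_{\At}$ has entropy at least $\epsilon\log2$.
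\end{proof}

\section{Finite dimensionality}\label{sec_finite}

Throughout this section the hypotheses of Theorem \ref{thm_gradient} are in force. Decreasing $a$ and $\delta$ if necessary, we assume that $a\leq2+\sigma$ and $2+\delta<d$. Then $|f(x,u)|\leq C\jx^{-a}$ for $|u|\leq\Psi(x)$. Let $\mathcal E\subset\At$ be the compact set of equilibria.

We first record the energy identity. Let $z$ be a complete solution of $Pz=-\nabla_zF_1(x,z)$, where $F_1(x,0)=0$. Suppose that $|z|\leq C\jx^{-\sigma}$ and $|\nabla_zF_1(x,\theta z)|\leq C\jx^{-a}$ for $0\leq\theta\leq1$. Duhamel's formula from $t=-\infty$ gives
\[
|\nabla z(x,t)|\leq C\int|x-x'|^{1-d}\langle x'\rangle^{-a}\,dx'\leq C\jx^{1-a}.
\]
Since $2(a-1)>d$ and $a+\sigma>d$, the integrand of $E(z)=\int\frac12|\nabla z|^2+F_1(x,z)$ has an integrable majorant independent of $t$. Multiplying the equation by $z_t$ and a spatial cutoff, and then removing the cutoff, we obtain
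\begin{equation}\label{energy}
E(z(t_1))-E(z(t_2))=\int_{t_1}^{t_2}\!\!\int|z_t|^2\leq C .
\end{equation}
This applies to all complete trajectories in $\At$, with $F_1=F-F(\cdot,0)$ and a common constant.

\begin{lemma}\label{lem_transit}
For every $\epsilon>0$ there is $B$ such that each complete trajectory in $\At$ satisfies $\operatorname{dist}(u(i),\mathcal E)\geq\epsilon$ for at most $B$ integers $i$.
\end{lemma}

\begin{proof}
For each such $i$ we have $\int_i^{i+1}\!\int|u_t|^2\geq c(\epsilon)>0$. Otherwise, by the compactness of $\At$, there would be a stationary trajectory at distance at least $\epsilon$ from $\mathcal E$. Now use \eqref{energy}.
\end{proof}

\begin{lemma}\label{lem_compact}
Let $u_k,v_k$ be complete trajectories in $\At$ and let $\eta_k\to0^+$. Suppose that a multiple $w_k$ of $u_k-v_k$ satisfies $\|w_k(0)\|=1$ and $\|w_k(t)\|\leq C(1+|t|)^{\eta_k}$ for all $t$. Then $\{w_k(0)\}$ is relatively compact in $X$. Moreover, $u_k(0)$ and $v_k(0)$ cannot converge to the same equilibrium.
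\end{lemma}

\begin{proof}
By Kato's inequality and \eqref{short_range}, $P|w_k|\leq C\jx^{-2-\delta}|w_k|$. Each $|w_k|$ is bounded by a multiple of $\Psi$, so
\begin{equation}\label{duhamel}
|w_k(t)|\leq C\int_0^\infty e^{s\Delta}\big(\langle\cdot\rangle^{-2-\delta}|w_k(t-s)|\big)\,ds .
\end{equation}
We have $e^{s\Delta}\langle\cdot\rangle^{-2-\delta}\leq C(\jx^2+s)^{-1-\delta/2}$. Once $\eta_k\leq\delta/4$, it follows that $|w_k(x,t)|\leq C(1+|t|)^{\eta_k}\jx^{-\delta/2}$. Together with \eqref{local}, this proves the compactness.

Suppose that $u_k(0),v_k(0)\to e\in\mathcal E$. By Corollary \ref{cor_injective}, $u_k(t),v_k(t)\to e$ for every $t\in\R$. A subsequence of $w_k$ then converges to a complete solution of $Pw=-V_ew$, where $V_e=\partial_uf(x,e)$, with $\|w(0)\|=1$ and $|w|\leq C\jx^{-\delta/2}$. Inequality \eqref{duhamel} also holds for $w$. By \eqref{super}, it improves a bound $|w|\leq C\jx^{-b}$ to $|w|\leq C\jx^{-\min(b+\delta,\sigma)}$. After finitely many steps, $|w|\leq C\jx^{-\sigma}$.

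Hence \eqref{energy} applies to $w$, with $F_1=\frac12V_ez\cdot z$. Every limit of time translates of $w$ at $\pm\infty$ is thus a stationary solution in $X$, and so is zero by nondegeneracy. By dominated convergence, $E(w(t))\to0$ as $t\to\pm\infty$. Then \eqref{energy} shows that $w$ is stationary, and therefore $w=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gradient}]
Applied to stationary trajectories, Lemma \ref{lem_compact} shows that the equilibria are isolated. So $\mathcal E$ is finite. Let $k$ be a large integer and let $\Sigma_k=\{x\in k^{-1}\mathbb Z^d:|x|\leq k\}$. For a complete trajectory $u$ in $\At$ and $i\in\mathbb Z$, define the label $\iota_u(i)=e$ if $\|u(i)-e\|<1/k$ for some $e\in\mathcal E$, and $\iota_u(i)=*$ otherwise. Since $S(1)$ is Lipschitz on $\At$, for large $k$ two different equilibria cannot be consecutive labels.

For $w=u-v\not\equiv0$, let $j$ be an integer maximizing $(1+|j|)^{-1/k}\|w(j)\|$. We claim that, if $k$ is large enough, then for all such $u$, $v$ and $j$
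\begin{equation}\label{determine}
\iota_u(j)=\iota_v(j)\quad\Longrightarrow\quad\iota_u(j)=*\ \text{ and }\ \|w(j)\|\leq2\max_{x\in\Sigma_k}|w(x,j)|.
\end{equation}
Suppose that this fails for a sequence $k\to\infty$. By the choice of $j$, the corresponding functions $w_k=w(j+\cdot)/\|w(j)\|$ satisfy the hypotheses of Lemma \ref{lem_compact} with $\eta_k=1/k$. The compactness of $\{w_k(0)\}$ gives the inequality in \eqref{determine} for large $k$. The second assertion of the lemma excludes $\iota_u(j)=\iota_v(j)\in\mathcal E$ for large $k$. This proves the claim.

Fix such a $k$, and let $B$ be given by Lemma \ref{lem_transit} with $\epsilon=1/k$. For small $\epsilon>0$ put $n=\lceil\epsilon^{-k}\rceil$. A sequence of labels on $[-n,n]$ contains at most $B$ stars and is constant between them, so at most $Cn^B$ sequences occur. For each of them, record the values $u(x,i)$ with $x\in\Sigma_k$ and $\iota_u(i)=*$, $|i|\leq n$, to within $\epsilon$. This divides the complete trajectories in $\At$ into at most $Cn^B\epsilon^{-mB\#\Sigma_k}$ classes.

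Let $u\neq v$ lie in the same class, and choose $j$ as above. Then $\|w(0)\|\leq(1+|j|)^{-1/k}\|w(j)\|$. If $|j|>n$, the right side is at most $Cn^{-1/k}\leq C\epsilon$. If $|j|\leq n$, it is at most $2\epsilon$ by \eqref{determine}. Therefore
\[
\mathcal N(\At,C\epsilon)\leq C\epsilon^{-B(k+m\#\Sigma_k)},
\]
and $d_B(\At)\leq B(k+m\#\Sigma_k)<\infty$.
\end{proof}

\end{document}
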